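\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[On the Erd\H{o}s--de Bruijn--Kingman problem]
{On the Erd\H{o}s--de Bruijn--Kingman problem: a short proof of the Gomilko--Tomilov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gomilko and Tomilov proved that no moment condition weaker than a finite mean forces $(1-z)/(1-F(z))$ to be bounded in the unit disc for aperiodic probability generating functions $F$, and that the counterexamples are dense in the corresponding weighted spaces. We give a short proof of their theorem, and of its quantitative version, using only the inequality $|e^{ix}-1-ix|\le x^2/2$ and Baire's theorem. The same idea gives a counterexample in closed form. As a complement, we show that $(1-z)/(1-F(z))$ is always in $L^p$ of the circle for $p<3$ and generically not in $L^3$, which answers a question of these authors.
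\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This note concerns the variation of renewal sequences. A probability distribution $(a_k)_{k=1}^\infty$ on $\N$ determines its renewal sequence $(b_k)_{k=0}^\infty$ by
\[
b_0=1,\qquad b_n=\sum_{k=1}^n a_kb_{n-k},\quad n\in\N.
\]
Thus $b_n$ is the probability that a random walk with step distribution $(a_k)$, started at $0$, visits $n$. If $F(z)=\sum_{k\ge1}a_kz^k$, then in the open unit disc $\D$
\begin{equation}\label{gen}
\frac{1-z}{1-F(z)}=1+\sum_{k=1}^\infty(b_k-b_{k-1})z^k .
\end{equation}
One calls $F$ aperiodic if $F(z)\ne1$ on $\overline\D\setminus\{1\}$. The problem is to decide which conditions on an aperiodic $F$ guarantee that
\begin{equation}\label{BV}
\sum_{k=1}^\infty|b_k-b_{k-1}|<\infty,
\end{equation}
or at least that the function \eqref{gen} is bounded.

\subsection{History}
Erd\H{o}s, Feller and Pollard \cite{EFP} obtained \eqref{BV} for aperiodic $F$ with finite mean $\sum ka_k$. De Bruijn and Erd\H{o}s \cite{BE}, and later Kingman \cite{Kingman}, raised the question whether the finiteness of the mean is needed. Ibragimov \cite{Ibragimov} showed by an example that \eqref{BV} can fail without it. Related series with real frequencies are due to Croft \cite{Croft}, who sketched a construction in response to a paper of Littlewood \cite{Littl}, and to Hawkes \cite{Hawkes}, who treated Kingman's question in continuous time. (Our account of these works follows \cite{GT}; we have not consulted the originals.)

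The definitive result is due to Gomilko and Tomilov \cite[Theorem 4.3]{GT}. Let $\epsilon_k>0$ satisfy $\liminf\epsilon_k=0$ and $k\epsilon_k\ge1$. Then, among the distributions with $\sum k\epsilon_ka_k<\infty$, the aperiodic ones for which
\begin{equation}\label{small}
\liminf_{\theta\to0+}\frac{|1-F(e^{i\theta})|}{\theta}=0
\end{equation}
are dense in the norm $\sum k\epsilon_k|a_k|$. For these $F$ the function \eqref{gen} is unbounded. For power weights they also proved a quantitative form of \eqref{small}, valid on a sequence of intervals \cite[Theorem 4.2]{GT}.

Their method is to add to a polynomial one term of high frequency, whose phase at a chosen point is slightly less than $2\pi$. Such terms already occur in the work of Croft and Hawkes. The mass of the new term comes from a trigonometric minimization, carried out for each frequency of the polynomial \cite[Lemma 3.1, Corollary 3.2, Appendix A]{GT}. A second construction, based on Croft's idea, makes the imaginary part vanish by solving an equation involving the arcsine \cite[Appendix B]{GT}. The passage to infinite series uses either the continuity points of semicontinuous functionals or an induction. We know of no other proofs of these theorems.

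\subsection{Results}
We prove both theorems, in slightly stronger form, as Theorems \ref{main} and \ref{intervals}. From \cite{GT} we keep the idea of perturbing a polynomial by one term and the use of Baire category. What is new is the way the perturbation is chosen and estimated.

At the point $\theta_0=2\pi/(N+M)$ a step of length $N$ cannot be told apart from a step of length $-M$. Take a distribution with mean $\mu$, add an atom of mass $\mu/M$ at $N$, and normalize. Seen from $\theta_0$, the new distribution has mean zero, so its characteristic function differs from $1$ only by a term of second order. The mass $\mu/M$ is the first-order approximation to the one used in \cite{GT}, and with this choice no trigonometric computation remains.

The whole proof of the main theorem consists of Proposition \ref{baire}, Lemma \ref{key} and the paragraph following the statement of Theorem \ref{main}. Example \ref{explicit} turns the same idea into an explicit counterexample.

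Section \ref{lp} is a complement and is not used elsewhere. It was shown in \cite{GT} that the function \eqref{gen} is always in $L^2(\T)$ and need not be in $L^p(\T)$ for $p>3$, and the range $2<p\le3$ was left open. We settle this range, and we find the sharp exponent under the assumption $\sum k^\nu a_k<\infty$.

\section{Preliminaries and notation}\label{prelim}

We use the spaces of \cite{GT}. A weight is a sequence $w=(w_k)_{k=1}^\infty\subset[1,\infty)$. For $f(\theta)=\sum_{k\ge1}a_ke^{ik\theta}$, $\theta\in\R$, put $\|f\|_w=\sum_{k\ge1}w_k|a_k|$, and let
\[
\A^+(w)=\Big\{f:\ a_k\ge0,\ \ \sum_{k=1}^\infty a_k=1,\ \ \|f\|_w<\infty\Big\}.
\]
This is a closed convex subset of a weighted $\ell^1$ space, hence a complete metric space, and
\begin{equation}\label{sup}
|f(\theta)-g(\theta)|\le\|f-g\|_w,\qquad\theta\in\R.
\end{equation}
We write $\A^+(\nu)$ when $w_k=k^\nu$, and $\A^+$ when $w_k=1$. We identify $f$ with the power series $F$ for which $f(\theta)=F(e^{i\theta})$. Since $|F(z)|\le|z|$, aperiodicity means that $f(\theta)\ne1$ for $0<|\theta|\le\pi$. A polynomial is an element of $\A^+$ with finitely many nonzero coefficients. A set is residual if it contains a countable intersection of open dense sets. By Baire's theorem, residual subsets of $\A^+(w)$ are dense.

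\begin{prop}\label{baire}
Let $U_m$, $m\in\N$, be open subsets of $\A^+(w)$, each containing all polynomials in its closure. Then the aperiodic elements of $\bigcap_mU_m$ form a residual set.
\end{prop}

\begin{proof}
Every $f\in\A^+(w)$ is the limit of its normalized partial sums, so each $U_m$ is dense. The set $\{a_1>0\}$ is open, and it is dense because it contains $(1-t)f+te^{i\theta}$ for $0<t<1$. Its elements are aperiodic, as $\operatorname{Re}(1-f(\theta))\ge a_1(1-\cos\theta)$.
\end{proof}

\section{An estimate for exponential polynomials}\label{aux}

Put $E(x)=e^{ix}-1-ix$, so that $|E(x)|\le x^2/2$ for real $x$.

\begin{lemma}\label{key}
Let $P(\theta)=\sum_{k=1}^na_ke^{ik\theta}\in\A^+$ and $\mu=\sum_{k=1}^nka_k$. For $N\in\N$ and real $M\ge n$, define $Q\in\A^+$ by
\[
Q(\theta)=\frac{MP(\theta)+\mu e^{iN\theta}}{M+\mu}.
\]
Then
\begin{itemize}
\item[(i)] $|1-Q(\theta_0)|\le\mu M\theta_0^2$ whenever $(N+M)\theta_0\in2\pi\Z$;
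\item[(ii)] $\|Q-P\|_w\le\mu(w_N+\|P\|_w)/M$ for every weight $w$;
\item[(iii)] $|Q'(\theta)|\le\mu(N+M)/M$ for all $\theta\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $e^{iN\theta_0}=e^{-iM\theta_0}$. Therefore
\[
(M+\mu)(Q(\theta_0)-1)=M\sum_{k=1}^na_kE(k\theta_0)+\mu E(-M\theta_0),
\]
because the linear terms $iM\mu\theta_0$ and $-i\mu M\theta_0$ cancel. As $\sum k^2a_k\le M\mu$, the right-hand side has modulus at most $\mu M^2\theta_0^2$, and (i) follows. Parts (ii) and (iii) follow from $Q-P=\frac{\mu}{M+\mu}(e^{iN\theta}-P)$ and $|P'|\le\mu$, respectively.
\end{proof}

\section{Main results}\label{results}

For $w_k=k\epsilon_k$ the next statement is \cite[Theorem 4.3]{GT}, with ``residual'' in place of ``dense''.

\begin{thm}\label{main}
Let $w$ be a weight with $\liminf_{k\to\infty}w_k/k=0$. Then the aperiodic $f\in\A^+(w)$ satisfying
\[
\liminf_{\theta\to0+}\frac{|1-f(\theta)|}{\theta}=0
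\]
form a residual, and hence dense, subset of $\A^+(w)$.
\end{thm}

\begin{proof}
By \eqref{sup}, the sets
\[
U_m=\{f\in\A^+(w):\ |1-f(\theta_0)|<\theta_0/m\ \text{ for some }\theta_0\in(0,1/m)\}
\]
are open. Fix $m$ and a polynomial $P$. For large $N$, apply Lemma \ref{key} with
\[
M=\frac{N}{2\pi\mu m},\qquad\theta_0=\frac{2\pi}{N+M}.
\]
Then $\theta_0<1/m$ and $\mu M\theta_0<2\pi\mu M/N=1/m$, so $Q\in U_m$ by (i). By (ii),
\[
\|Q-P\|_w\le2\pi\mu^2m\,\frac{w_N+\|P\|_w}{N},
\]
which tends to $0$ along a subsequence of $N$. So $P\in\overline{U_m}$, and Proposition \ref{baire} finishes the proof.
\end{proof}

The condition on $w$ is also necessary: if $\liminf w_k/k>0$, then every $f\in\A^+(w)$ has a finite mean $\mu\ge1$, and $|1-f(\theta)|/\theta\to\mu$ as $\theta\to0+$. In terms of renewal sequences, the theorem reads as follows.

\begin{cor}
Let $\epsilon_k>0$ and $\liminf_{k\to\infty}\epsilon_k=0$. There is a dense set of aperiodic $F\in\A^+$ such that $\sum k\epsilon_ka_k<\infty$, the function $(1-z)/(1-F(z))$ is unbounded in $\D$, and \eqref{BV} fails.
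\end{cor}

\begin{proof}
Take the functions given by Theorem \ref{main} for $w_k=\max(1,k\epsilon_k)$. They approximate every polynomial, so they are dense in $\A^+$. For each of them $(1-z)/(1-F(z))$ is continuous on $\overline\D\setminus\{1\}$ and unbounded on $\T\setminus\{1\}$, hence unbounded in $\D$. By \eqref{gen}, this rules out \eqref{BV}.
\end{proof}

A different choice of $M$ gives the quantitative version. The next theorem contains \cite[Theorems 4.2 and 4.4]{GT}, where $\varphi$ is assumed continuous and the bound carries an extra factor $10$ or $10+\delta$.

\begin{thm}\label{intervals}
Let $\nu\in[0,1)$, and let $\varphi:(0,1]\to(0,\infty)$ satisfy
\[
\varphi(\theta)\to\infty\quad\text{and}\quad\theta^{1-\nu}\varphi(\theta)\to0\qquad\text{as }\theta\to0+.
\]
Then for every $f$ in a residual set of aperiodic functions in $\A^+(\nu)$ there is a sequence $\theta_m\downarrow0$ such that
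\[
|1-f(\theta)|\le\varphi(\theta_m)\theta_m^{2-\nu}\qquad\text{whenever}\qquad|\theta-\theta_m|\le\varphi^{3/2}(\theta_m)\theta_m^{3-2\nu}.
\]
\end{thm}

\begin{proof}
Put $w_k=k^\nu$ and $L=L(\theta_0)=\varphi^{3/4}(\theta_0)\theta_0^{-\nu}$, so that $L^2\theta_0^3=\varphi^{3/2}(\theta_0)\theta_0^{3-2\nu}$. Let $U_m$ consist of those $f\in\A^+(\nu)$ for which
\[
\max_{|\theta-\theta_0|\le L^2\theta_0^3}|1-f(\theta)|<\varphi(\theta_0)\theta_0^{2-\nu}\qquad\text{for some }\theta_0\in(0,1/m).
\]
This set is open by \eqref{sup}. Fix $m$ and a polynomial $P$ of degree $n$, and let $\theta_0\to0+$. Then $L\to\infty$ and $L\theta_0\to0$. So for small $\theta_0$ we have $L\ge n$, and we can pick $M\in[L,2L]$ for which $N=2\pi/\theta_0-M$ is a positive integer. If $|\theta-\theta_0|\le L^2\theta_0^3$, parts (i) and (iii) of Lemma \ref{key} give
\[
|1-Q(\theta)|\le\mu M\theta_0^2+\frac{2\pi\mu}{M\theta_0}L^2\theta_0^3\le9\mu L\theta_0^2=9\mu\,\varphi^{3/4}(\theta_0)\theta_0^{2-\nu}.
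\]
Hence $Q\in U_m$ for small $\theta_0$. By (ii),
\[
\|Q-P\|_w\le\frac{\mu(2\pi)^\nu}{\varphi^{3/4}(\theta_0)}+\frac{\mu\|P\|_w}{L}\to0.
\]
Thus Proposition \ref{baire} applies. For $f\in\bigcap_mU_m$, the points $\theta_0$ supplied by the sets $U_m$ have a subsequence decreasing to zero.
\end{proof}

If a single counterexample is wanted, Baire's theorem can be avoided as well.

\begin{example}\label{explicit}
Let $m_0=0$, $m_1=1$ and $m_j=jm_{j-1}^2$ for $j\ge2$. Put $N_j=m_j(m_j-m_{j-1})$ and
\[
F(z)=c\sum_{j=1}^\infty\frac{z^{N_j}}{m_j}=c\Big(z+\frac{z^2}{2}+\frac{z^{120}}{12}+\cdots\Big),
\]
where $c$ is chosen so that $F(1)=1$. Since $a_1>0$, $F$ is aperiodic. Fix $j\ge2$, and let $\theta_j=2\pi/m_j^2$ and $M=m_jm_{j-1}$. Modulo $m_j^2$ we have $N_j\equiv-M$, and $N_l\equiv0$ for $l>j$. Moreover, $\sum_{l<j}N_l/m_l=m_{j-1}=M/m_j$. So the linear terms cancel again, and
\[
f(\theta_j)-1=c\sum_{l<j}\frac{E(N_l\theta_j)}{m_l}+c\,\frac{E(-M\theta_j)}{m_j}.
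\]
As $N_l\le M$ for $l<j$, we obtain $|1-f(\theta_j)|\le c\,m_{j-1}M\theta_j^2=2\pi c\,\theta_j/j$. Hence \eqref{small} holds.
\end{example}

\section{Reciprocals in the $L^p$-scale}\label{lp}

Put $R_f(\theta)=\theta/(1-f(\theta))$. Since $|R_f|$ is even, $(1-z)/(1-F(z))$ belongs to $L^p(\T)$ exactly when $R_f\in L^p(0,\pi)$. For $\nu\in[0,1)$ let
\[
p_\nu=2+\frac1{1-\nu}.
\]
By \cite[Corollaries 5.12 and 5.13]{GT}, an aperiodic $f\in\A^+(\nu)$ satisfies $R_f\in L^p$ for $p=p_\nu-1$, and this may fail for $p>p_\nu$. We close the gap.

The next lemma combines two tools that are used separately in \cite{GT}. One is a Cauchy--Schwarz bound for the tail of $\operatorname{Im}f$, taken from their extension of Littlewood's theorem \cite[Theorem 5.5]{GT}. The other is the positivity of $\operatorname{Re}\,1/(1-F)$, used in \cite[Corollary 5.13]{GT} following Kingman.

\begin{lemma}\label{dyadic}
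Let $f\in\A^+$ be aperiodic, $p>2$, and $r(\delta)=\sum_{k>1/\delta}a_k$. There is $C=C(f,p)$ such that for all small $\delta>0$
\[
\int_{\delta/2}^\delta|R_f(\theta)|^p\,d\theta\le C\big(\delta+\delta^{3-p}r(\delta)^{p-2}\big).
\]
\end{lemma}

\begin{proof}
Fix $k_0$ with $a:=a_{k_0}>0$. Let $\delta<1/k_0$, $r=r(\delta)$, and
\[
B=\{\theta\in[\delta/2,\delta]:\ |R_f(\theta)|\ge4/a\}.
\]
It suffices to estimate the integral over $B$, which we may assume nonempty. For $\theta\in B$ we have $|\operatorname{Im}f(\theta)|\le a\theta/4$, while $\sum_{k\le1/\delta}a_k\sin k\theta\ge a\sin k_0\theta\ge a\theta/2$. By the Cauchy--Schwarz inequality and $\sin^2x\le2(1-\cos x)$,
\[
\Big(\frac{a\theta}4\Big)^2\le\Big(\sum_{k>1/\delta}a_k\sin k\theta\Big)^2\le2r\operatorname{Re}(1-f(\theta)).
\]
In particular $r>0$. Put $K=32/a^2$ and $u=\operatorname{Re}\,1/(1-F)$. Dividing the last inequality by $\theta|1-f(\theta)|$ and by $|1-f(\theta)|^2$, we get
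\begin{equation}\label{two}
|R_f(\theta)|\le2Kr/\delta,\qquad|R_f(\theta)|^2\le Kr\,u(e^{i\theta}),\qquad\theta\in B.
\end{equation}

The function $u$ is positive and harmonic in $\D$, and continuous on $\overline\D\setminus\{1\}$. For $\rho=1-\delta$ and $|\theta|\le\delta$, the Poisson kernel satisfies
\[
\frac{1-\rho^2}{|e^{i\theta}-\rho|^2}\ge\frac{\delta}{\delta^2+\theta^2}\ge\frac1{2\delta}.
\]
Also $1-F(\rho)\ge(1-e^{-1})r\ge r/2$. Applying Poisson's formula to $u(sz)$ and letting $s\uparrow1$, we find
\[
\int_{\delta/2}^\delta u(e^{i\theta})\,d\theta\le4\pi\delta\,u(\rho)\le8\pi\delta/r.
\]
Together with \eqref{two}, this gives $\int_B|R_f|^p\,d\theta\le(2Kr/\delta)^{p-2}\cdot8\pi K\delta$.
\end{proof}

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] If $f\in\A^+$ is aperiodic, then $R_f\in L^p(0,\pi)$ for all $p<3$. For a residual set of aperiodic $f\in\A^+$, $R_f\notin L^3(0,\pi)$.
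\item[(ii)] Let $\nu\in(0,1)$. If $f\in\A^+(\nu)$ is aperiodic, then $R_f\in L^{p_\nu}(0,\pi)$. For a residual set of aperiodic $f\in\A^+(\nu)$, $R_f$ belongs to no $L^p(0,\pi)$ with $p>p_\nu$.
\end{itemize}
\end{thm}

\begin{proof}
We start with the positive statements. By aperiodicity, $R_f$ is bounded away from the origin. So by Lemma \ref{dyadic} with $\delta=2^{-j}$, it is enough to check that
\[
\sum_{j\ge0}2^{j(p-3)}r(2^{-j})^{p-2}<\infty.
\]
For $2<p<3$ this is clear, since $r\le1$. For $p=p_\nu$ we have $p-3=\nu(p-2)$, so the $j$th term equals $(2^{j\nu}r(2^{-j}))^{p-2}$. Here $p-2>1$, and for $\nu>0$
\[
\sum_{j\ge0}2^{j\nu}r(2^{-j})=\sum_ka_k\sum_{j\ge0:\,2^j<k}2^{j\nu}\le\frac{1}{1-2^{-\nu}}\sum_kk^\nu a_k<\infty.
\]

The negative statement in (ii) is obtained as in \cite[Corollary 5.12]{GT}. Theorem \ref{intervals} with $\varphi(\theta)=\log(e/\theta)$ gives, for large $m$,
\[
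\int_0^\pi|R_f|^p\,d\theta\ge\varphi^{3/2-p}(\theta_m)\,\theta_m^{(1-\nu)(p_\nu-p)},
\]
and the right-hand side tends to infinity if $p>p_\nu$.

For the negative statement in (i), we use Lemma \ref{key} at many points at once. The sets $U_m=\{f\in\A^+:\int_0^\pi|R_f|^3\,d\theta>m\}$ are open by Fatou's lemma. Fix a polynomial $P$ of degree $n$ and a number $M\ge n$. For every $N$, the polynomial $Q$ of Lemma \ref{key} is within $2\mu/M$ of $P$. Put $q=N+M$ and
\[
t_j=\frac{2\pi j}{q},\qquad I_j=\Big[t_j,\ t_j+\frac{M^2t_j^2}{q}\Big],\qquad1\le j\le\frac q{2\pi M}.
\]
These intervals have length at most $1/q$, are disjoint, and lie in $(0,\pi)$. Parts (i) and (iii) of the lemma give $|1-Q|\le2\mu Mt_j^2$ on $I_j$. Hence
\[
\int_{I_j}|R_Q|^3\,d\theta\ge\frac{M^2t_j^2}{q\,(2\mu Mt_j)^3}=\frac1{16\pi\mu^3Mj}.
\]
Since the harmonic series diverges, $Q\in U_m$ for large $N$. As $M$ can be arbitrarily large, $P\in\overline{U_m}$, and Proposition \ref{baire} applies.
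\end{proof}

\end{document}
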